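# Shortest carrier graphs and Nielsen equivalence in 2-orbifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutra proved that every generating tuple of the fundamental group of a sufficiently large closed 2-orbifold is represented by a special almost orbifold covering. We give a short geometric proof: take a shortest graph carrying the tuple, thicken it, and cone off the boundary. The proof also applies to all infinite triangle groups, which answers a question of Dutra for those groups.

## 1. Introduction

All orbifolds here are connected and two-dimensional, and their only singularities are cone points. If $\mathcal O$ is closed, with underlying surface $|\mathcal O|$ and cone orders $p_i$, then
$$\chi(\mathcal O)=\chi(|\mathcal O|)-\sum_i(1-1/p_i).$$
An *orbifold covering* is a branched covering that has the form $z\mapsto z^{p/q}$ near each point of order $q$ lying over a point of order $p$.

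Following [D1], a map $\eta:\mathcal O'\to\mathcal O$ from a compact orbifold to a closed one is an *almost orbifold covering* if there are a point $x\in\mathcal O$ of order $p\ge1$ and a closed disc $D$ about $x$, containing no other cone point, such that:

- $\eta$ is an orbifold covering of finite degree over $\mathcal O\setminus\operatorname{int}D$;
- $\eta^{-1}(D)$ is the disjoint union of one boundary circle $C$ of $\mathcal O'$ and finitely many discs, each mapped to $D$ by an orbifold covering.

It is *special* if $C\to\partial D$ has degree at most $p$.

**Theorem.** *Let $\mathcal O$ be a closed orbifold with $\chi(\mathcal O)\le0$, and let $\mathbf g$ be a generating tuple of $\pi_1^o(\mathcal O)$. Then there are a special almost orbifold covering $\eta:\mathcal O'\to\mathcal O$ and a generating tuple $\mathbf g'$ of $\pi_1^o(\mathcal O')$ with $\eta_*(\mathbf g')=\mathbf g$.*

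Base points do not matter: $\eta_*$ is onto, so any conjugation can be absorbed into $\mathbf g'$.

### Previous results

Zieschang [Z] showed that minimal generating tuples of closed orientable surface groups of genus other than 3 are Nielsen equivalent to the standard one. Louder [L] showed that, for a closed surface with $\chi\le0$, any two generating tuples of the same size are Nielsen equivalent.

Dutra [D1, Theorem 1.8] proved the theorem above, stated up to Nielsen equivalence, for *sufficiently large* orbifolds. These are the closed orbifolds other than spheres with at most three cone points and projective planes with at most one. All of them have $\chi\le 0$. His proof extends Louder's. It cuts the orbifold along simple closed curves and runs two nested folding arguments, one for the resulting graph of groups and one inside its pieces. Dutra and Weidmann [DW] build on it to prove uniqueness and irreducibility results. I know of no proof by another method.

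Spheres with three cone points have no such splitting. Dutra [D2] treated generating *pairs* of triangle groups, using their classification, and asked about arbitrary tuples [D2, Question 1.2].

### What is new

We prove Dutra's theorem in full, with no splitting of the orbifold and no folding sequences. The main point is Lemma 4: one edge exchange shows that a boundary curve of a shortest carrier graph cannot cross itself within one period. The rest is plane geometry. The statement itself is new for tuples of size at least three in Euclidean and hyperbolic triangle groups.

Several ingredients have precedents.

- Shortest carrier graphs and their $120^\circ$ angles are due to White [Wh]. Souto [So] used them to study Nielsen equivalence in 3-manifold groups. For surfaces see Wright [Wr].
- The exchange in Lemma 3 is an elementary expansion followed by a collapse, as in [AO] and [L].
- The use of Grushko's theorem in Lemma 4 is a variant of a step in [D1, §4.5].
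- Lemma 7 uses Hopf's secant argument [H].

### Standard facts used

**(A)** If $\chi(\mathcal O)\le0$, then $\mathcal O=X/G$, where $X$ is the Euclidean or hyperbolic plane and $G=\pi_1^o(\mathcal O)$ is a discrete cocompact group of isometries [Sc, §2]. The stabilizers $G_x$ are finite cyclic groups of rotations, so only the identity of $G$ fixes a unit tangent vector. An orientation-preserving element of $G$ is the identity, a rotation of finite order, or a translation along a geodesic axis. The group $G$ is not virtually cyclic. We fix an orientation of $X$, which $G$ need not preserve.

**(B)** (Bass–Serre theory [Se].) Suppose $H$ acts on a tree, freely on the unoriented edges, with finite quotient graph $\Gamma$. Then $H$ is the free product of a free group of rank $b_1(\Gamma)$ and one vertex stabilizer for each vertex of $\Gamma$. The action is determined by this graph of groups.

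**(C)** (Grushko [G].) If $\pi:F_n\to A*B$ is onto, then $F_n$ has a basis $\{y_i\}\sqcup\{z_j\}$ such that the $\pi(y_i)$ generate $A$ and the $\pi(z_j)$ generate $B$. In particular, a free product of more than $n$ nontrivial groups is not a quotient of $F_n$.

**(D)** A local isometry from a complete connected Riemannian surface without boundary to $X$ is a covering, and hence a bijection.

## 2. Shortest carriers

Let $\rho:F_n\to G$ be the epimorphism sending the standard basis to $\mathbf g$. A **carrier** consists of:

- a factorization $\rho=\varphi\circ\pi$, where $\pi:F_n\to H$ is onto and $\varphi:H\to G$;
- a tree $T$ on which $H$ acts, freely on the unoriented edges, with finite quotient $\Gamma$;
- a $\varphi$-equivariant map $f:T\to X$ sending each edge at constant speed onto a geodesic segment.

Write $|e|$ for the length of $f(e)$, and call the edge $e$ *degenerate* if $|e|=0$. The *length* $\ell$ of the carrier is the sum of $|e|$ over the edges of $\Gamma$. The Cayley tree of $F_n$ gives a carrier. A carrier is **minimal** if $(b_1(\Gamma),\ell)$ is lexicographically least among all carriers. All modifications of carriers below are made equivariantly.

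A carrier is **tidy** if no edge is degenerate, $\varphi$ is injective on each vertex stabilizer $H_v$, and every vertex with $H_v=1$ has valence at least 3. The following operations increase neither $b_1(\Gamma)$ nor $\ell$.

1. Collapse an orbit of degenerate edges. If it projects to a loop of $\Gamma$, this lowers $b_1(\Gamma)$.
2. Replace each vertex group by its image under $\varphi$. That is, divide $H$ and $T$ by the normal subgroup generated by the groups $H_v\cap\ker\varphi$.
3. If $H_v=1$ and $v$ has valence 1, delete $v$ and its edge. If $H_v=1$ and $v$ has valence 2, merge its two edges and straighten the result. (Since $G$ is not cyclic, these edges lie in different orbits, and valence 0 does not occur.)

Operations 1 and 3 reduce the number of edges of $\Gamma$, so finitely many operations make any carrier tidy.

**Lemma 1.** *There is a tidy minimal carrier.*

*Proof.* Take a sequence of tidy carriers with the least possible $b_1(\Gamma)$, whose lengths tend to the infimum for this value of $b_1$. By (B) and (C), at most $n$ vertices of $\Gamma$ have a nontrivial group. The others have valence at least 3. So there are finitely many possible graphs, and we may assume that $\Gamma$ is constant.

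Lift a fixed maximal subtree of $\Gamma$ to $T$, with vertices $v_i$. Lift each remaining edge $e$ to an edge from some $v_i$ to some $h_ev_j$, where $h_e\in H$. Since $\varphi$ is onto, $G$ is cocompact and $\ell$ is bounded, we can choose the lifts so that their images stay in a fixed compact subset of $X$.

As $G$ is discrete, we may pass to a subsequence along which the elements $\varphi(h_e)$ and the groups $\varphi(H_{v_i})$ are constant and the points $f(v_i)$ converge. These elements and groups determine $(H,T,\varphi)$ up to isomorphism, so we may regard only $f$ as varying. The limit map gives a minimal carrier, which we then make tidy. ∎

In a tidy carrier, $\Gamma$ has at most $n$ nontrivial vertex groups, and each embeds in some $G_x$. Hence the product of their orders is bounded. **Fix a tidy minimal carrier for which this product is largest.**

**Lemma 2.**

*(a) In any minimal carrier without degenerate edges, if $H_v=1$, then the unit vectors at $f(v)$ pointing along the edges at $v$ sum to zero.*

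*(b) In our fixed carrier, the edges at each vertex $v$ leave $f(v)$ in $d\ge2$ distinct, equally spaced directions, where $d$ is the valence. If $H_v\ne1$, then $H_v$ permutes these edges transitively.*

*Proof.* (a) The sum is minus the gradient of $\ell$ as a function of $f(v)$.

(b) Suppose two edges at $v$ lie in different $H_v$-orbits and make an angle $\alpha<2\pi/3$. Reattach their ends at $v$ to a new vertex $v'$ with trivial stabilizer, joined to $v$ by a degenerate edge. Moving $f(v')$ along the bisector changes $\ell$ at the rate $1-2\cos(\alpha/2)<0$, which contradicts minimality.

So if $H_v=1$, there are exactly three edges, at angles $2\pi/3$. If $H_v\neq1$, any edge at $v$ can be rotated by $H_v$ to within $\pi/2$ of any other, so there is only one orbit. ∎

**Lemma 3 (exchange).** *In any carrier, let $\sigma$ be an edge, and let $a,b$ be vertices such that the segment $[a,b]\subset T$ contains exactly one edge of the orbit $H\sigma$. Delete the edges of $H\sigma$ and add, for each $k\in H$, an edge from $ka$ to $kb$. The result is a carrier with the same $b_1$ and with length*
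$$\ell-|\sigma|+\operatorname{dist}(f(a),f(b)).$$

*Proof.* For each $k\in H$, attach to $T$ the new edge and a 2-cell bounded by that edge and $k[a,b]$. Each 2-cell has one new edge and one edge of $H\sigma$ on its boundary. Neither lies on any other 2-cell, because $H$ acts freely on edges. So the complex deformation retracts both onto $T$ and onto the new graph, which is therefore a tree. The numbers of vertex orbits and edge orbits are unchanged. ∎

## 3. Faces

For a point $a\in T$, the directions of $T$ at $a$ cut the unit tangent circle at $f(a)$ into open arcs. We call these the **sectors** at $a$, and regard sectors at different points of $T$ as different. An interior point of an edge has two sectors, one on each side. The group $H$ acts freely on sectors, since a nontrivial rotation preserves no proper arc.

A **face** is a line $\beta:\mathbb R\to T$, parametrized by arc length, that makes the sharpest possible left turn at every vertex. Thus it has a single sector $S(t)$ on its left at $\beta(t)$. Every sector belongs to exactly one face, up to a shift of parameter. The group $H$ permutes the faces, viewed as sets of sectors.

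There are finitely many orbits of sectors at vertices. So there are finitely many orbits of faces, and the stabilizer of a face acts freely and cocompactly on it. This stabilizer is therefore generated by an element $h$ with $hS(t)=S(t+L)$ for some $L>0$. We call $L$ the *period* and $g=\varphi(h)$ the *holonomy* of the face. Since $h$ preserves both the direction of travel and the left side, $g$ preserves orientation.

An element taking one sector of $\beta$ to another stabilizes $\beta$. Hence
$$S(s)\text{ and }S(t)\text{ lie in the same }H\text{-orbit if and only if } t-s\in L\mathbb Z.\tag{1}$$
The midpoint of an edge has only two sectors. So by (1), *an arc of $\beta$ of length at most $L$ contains at most two edges from any orbit*. This remains true after subdividing $T$.

**Lemma 4.** *Let $a=\beta(s)$ and $b=\beta(t)$, where $0<t-s\le L$. If $f(a)=f(b)$, then $b\in(\ker\varphi)\,a$.*

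*Proof.* Subdivide $T$ so that $a$ and $b$ are vertices and the first edge $\sigma=[a,a']$ of $[a,b]$ has $a'\notin Ha\cup Hb$. If $\sigma$ were the only edge of $H\sigma$ in $[a,b]$, we could exchange it for a degenerate edge from $a$ to $b$ and reduce $\ell$. So $[a,b]$ contains exactly one other edge of $H\sigma$.

*Case 1: $H_a=1$.* Apply Lemma 3 to $[a',b]$, exchanging $\sigma$ for an edge from $a'$ to $b$. The new edge has image $f(\sigma)$. So the new carrier is again minimal and has no degenerate edges.

Let $w$ be the direction of $f(\sigma)$ at $f(a)$. The vertex $a$ has lost exactly one edge, of direction $w$. It gains an edge only if $a=kb$ for some $k\in H$, and then it gains exactly one, of direction $\varphi(k)w$. Lemma 2(a) holds at $a$ both before and after the exchange. Hence such a $k$ exists and $\varphi(k)w=w$. By (A), $\varphi(k)=1$.

*Case 2: $H_a\ne1$.* By Lemma 2(b), $a$ projects to a leaf of $\Gamma$, and all sectors at points of $Ha$ lie in one orbit. By (1), the open arc $(a,b)$ misses $Ha$. So if $k\sigma$ is the other edge of $H\sigma$ in $[a,b]$, then $ka=b$.

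Let $H_0$ be the stabilizer of the component of $T\setminus Ha$ containing $(a,b)$. This component contains the interiors of $\sigma$ and $k\sigma$, so $k\in H_0$. Since $a$ projects to a leaf, $H=H_0*H_a$. Also $\varphi(k)$ fixes $f(a)$, so
$$A=\langle\varphi(H_a),\varphi(k)\rangle\le G_{f(a)}$$
is finite cyclic.

By (C), choose a basis $\{y_i\}\sqcup\{z_j\}$ of $F_n$ whose two parts map to generating sets of $H_0$ and $H_a$. Choose a word $y$ in the $y_i$ with $\pi(y)=k$. There is an integer $q$ such that $\rho(z_1y^q)$ generates $\langle\rho(z_1),\rho(y)\rangle$. Indeed, if $\lambda,\mu$ generate $\mathbb Z/m$, then so does $\lambda+q\mu$, where $q$ is the product of the primes dividing $m$ but not $\lambda$.

Replace the basis element $z_1$ by $z_1y^q$. Now the $\rho(z_j)$ generate $A$, so $\rho$ factors through an epimorphism onto $H_0*A$, followed by the map given by $\varphi$ on $H_0$ and by inclusion on $A$. Replacing the leaf group $H_a$ by $A$ therefore gives another tidy carrier with the same graph and the same length as our fixed one.

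By the maximality of the product of the orders, $A=\varphi(H_a)$. Thus $kc\in\ker\varphi$ for some $c\in H_a$, and $kca=b$. ∎

**Lemma 5.** *If a face $\beta$ has holonomy $g$ of finite order, then every face is a translate of $\beta$.*

*Proof.* Suppose not. Consecutive sectors at a vertex lie on the two sides of an edge, and $T$ is connected. So some edge $\sigma$ has a translate of $\beta$ on exactly one of its sides. Let $v$ be a vertex of $\beta$. By (1), the period $[v,hv]$ contains exactly one edge of $H\sigma$.

Attach an orbit of pendant edges $[v,z]$, where $H_z=1$ and $f(z)$ is a fixed point of $g$. By Lemma 3, we can exchange $\sigma$ for an edge from $z$ to $hz$. This edge is degenerate and projects to a loop. Collapsing it lowers $b_1(\Gamma)$, contradicting minimality. ∎

## 4. Thickening the carrier

The tree $T$ is not a line, because $G$ is not virtually cyclic. For the following construction we may therefore erase its vertices of valence 2. By Lemma 2(b), edges still map to geodesic segments.

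Let $\varepsilon>0$ be small. For each sector $S$ at a vertex $v$, let $x_S\in X$ be the point on its bisector at distance $\varepsilon$ from $f(v)$. To each side of each edge $[v,v']$, with sectors $S,S'$ at its ends, attach a copy of the quadrilateral with vertices $f(v),f(v'),x_{S'},x_S$. Glue the two quadrilaterals at each sector $S$ along their common side $[f(v),x_S]$.

The result is a surface with boundary $N_\varepsilon$ that deformation retracts to $T$. The group $H$ acts on it properly and cocompactly, and freely off $T$. The map $f$ extends to an equivariant local isometry $f:N_\varepsilon\to X$. As $\varepsilon\to0$, these surfaces are nested and shrink to $T$.

The boundary lines $\beta_\varepsilon$ of $N_\varepsilon$ correspond to the faces $\beta$. Parametrize them proportionally along each edge, so that $\beta_\varepsilon(t+L)=h\beta_\varepsilon(t)$ and $\beta_\varepsilon\to\beta$ uniformly. The polygonal path
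$$\gamma=f\circ\beta_\varepsilon$$
has $N_\varepsilon$ on its right and satisfies $\gamma(t+L)=g\gamma(t)$. Its turning angle at $x_S$ tends to $\pi-2\pi/d$ as $\varepsilon\to0$, where $d\ge3$ is the valence. So for small $\varepsilon$, *the path $\gamma$ turns left at every corner, through an angle in $(0,\pi)$.*

**Lemma 6.** *For all small $\varepsilon$, if $\gamma(s)=\gamma(t)$ with $0<t-s\le L$, then $t-s=L$ and $g=1$.*

*Proof.* Suppose there are counterexamples $(s_\varepsilon,t_\varepsilon)$ for a sequence $\varepsilon\to0$. By periodicity we may assume that they converge to some $(s,t)$. Then $f\beta(s)=f\beta(t)$, so $\beta(t)=k\beta(s)$ for some $k\in\ker\varphi$. This is Lemma 4 if $s<t$, and is trivial if $s=t$.

Inside one fixed surface $N_{\varepsilon_0}$, the points $k\beta_\varepsilon(s_\varepsilon)$ and $\beta_\varepsilon(t_\varepsilon)$ both tend to $\beta(t)$, and they have the same image under $f$. Since $f$ is locally injective, they are eventually equal. So $k$ preserves the boundary line $\beta_\varepsilon$ and is a power of $h$. This forces $t_\varepsilon-s_\varepsilon=L$ and $k=h$. Then $g=\varphi(k)=1$, a contradiction. ∎

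Fix $\varepsilon$ small enough for all of the finitely many orbits of faces, and put $N=N_\varepsilon$.

**Lemma 7.** *Let $\gamma$ be the polygonal path of a face with holonomy $g$.*

*(a) If $g$ has infinite order, then $\gamma$ is a proper embedding, and the region on its left contains arbitrarily large discs.*

*(b) If $g$ has finite order, then $g$ has a fixed point $o$, not on $\gamma$, about which the polar angle of $\gamma$ is strictly increasing. Its increase $\theta$ over one period is at most $2\pi$.*

*Proof.* If $g=1$, then $\gamma$ is a simple closed polygon, by Lemma 6. At a point of $\gamma$ farthest from some base point, the enclosed disc has an angle less than $\pi$, so the disc lies on the left. Hence all its angles are less than $\pi$, and it is convex. Take $o$ in its interior.

Now let $g\ne1$. We introduce coordinates $(u,r)$.

- If $g$ is a translation, let $r$ be the signed distance to its axis, and let $u$ be the position of the nearest point on the axis.
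- If $g$ is a rotation, let $r$ be the distance to its centre $o$, and let $u$ be the counterclockwise polar angle, chosen continuously along $\gamma$. The path misses $o$, since $\gamma(t)\ne\gamma(t+L)$.

In both cases the level curves of $u$ are geodesics with unit tangent field $\partial_r$, and $g$ preserves $r$ and $\partial_r$. We claim that $u$ is strictly monotone along $\gamma$.

On the strip $\{(s,t):0<t-s\le L\}$, let $\Psi(s,t)$ be the angle at $\gamma(s)$ from $\partial_r$ to the chord $[\gamma(s),\gamma(t)]$. The chord is nondegenerate by Lemma 6. The strip is simply connected, so we can take $\Psi$ to be continuous and real-valued. By equivariance, $\Psi(s+L,t+L)-\Psi(s,t)$ is a constant in $2\pi\mathbb Z$. The points $\gamma(s)$ and $\gamma(s+L)$ have the same value of $r$, so $\Psi(s,s+L)$ never lies in $2\pi\mathbb Z$. Hence the constant is zero.

It follows that
$$\psi(s)=\lim_{t\downarrow s}\Psi(s,t),$$
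the angle from $\partial_r$ to the forward tangent of $\gamma$, is $L$-periodic. It is continuous along edges. At a corner $\gamma(c)$ it jumps up by the turning angle. To see this, take $s<c<t$ close to $c$. Then $\Psi(s,t)-\psi(s)\in(0,\pi)$ is the angle at $\gamma(s)$ of the triangle $\gamma(s)\gamma(c)\gamma(t)$. Letting $s\uparrow c$ shows that the jump lies in $[0,\pi]$, and it is congruent to the turning angle modulo $2\pi$.

An edge either lies in a level curve of $u$ or is nowhere tangent to one. So the integers $\lfloor\psi/\pi\rfloor$ and $\lceil\psi/\pi\rceil$ are constant along edges and do not decrease at corners. Being periodic, both are constant. Since $\psi$ itself is not constant, it stays in one open interval $(j\pi,(j+1)\pi)$. This proves the claim.

(a) Over each period, $u$ changes by the same nonzero amount. So $\gamma$ is the graph of a continuous periodic function $r=r(u)$ defined on all of $\mathbb R$. This gives (a).

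(b) The maximum of $r$ on $\gamma$ occurs at a corner. There $\psi$ jumps up while $\cos\psi$ passes from a nonnegative to a nonpositive value. So $j$ is even, which means that $u$ is increasing.

Along $\gamma$, the radius is now a continuous $\theta$-periodic function $r(u)$. The difference $r(u+2\pi)-r(u)$ is nonpositive at a maximum of $r$ and nonnegative at a minimum, so it vanishes somewhere. Thus $\gamma(s)=\gamma(t)$ for some $s<t$ between which $u$ increases by exactly $2\pi$. Lemma 6 gives $t-s>L$, so $\theta<2\pi$. ∎

## 5. Proof of the theorem

**Step 1: some face has holonomy of finite order.** Suppose not. By Lemma 7(a), we can glue to each boundary line of $N$ a copy of the closed region on the left of its image $\gamma$. This gives a connected surface $M$ without boundary, on which $H$ acts by isometries, and a local isometry $M\to X$ extending $f$.

The surface $M$ is complete. Indeed, since $N/H$ is compact, there is $\delta>0$ such that the closed $2\delta$-balls in $M$ about points of $N$ are compact. Every closed $\delta$-ball in $M$ lies in one of these balls or in one of the attached regions, and so is compact.

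By (D), $M\to X$ is a bijection. Hence $f(N)$ misses arbitrarily large discs. But $f(N)$ is $G$-invariant, because $\varphi$ is onto, and $G$ is cocompact. This is a contradiction.

**Step 2: coning off.** Since $N$ is simply connected, $N/H$ is a compact orbifold with fundamental group $H$. The map $N/H\to\mathcal O$ given by $f$ induces $\varphi$. By Step 1 and Lemma 5, $N/H$ has exactly one boundary circle, and the corresponding holonomy $g$ has finite order.

Take $o$ and $\theta$ from Lemma 7(b), and put $p=|G_o|$. Since $g\in G_o$ is the rotation through $\theta\in(0,2\pi]$, we have
$$\theta=2\pi m/p\qquad\text{for an integer } m \text{ with } 1\le m\le p.$$

The segments from $o$ to $\gamma(t)$, for $0\le t\le L$, form a fan lying on the left of $\gamma$. Gluing its two radial sides by $g$ gives a disc $P$ whose apex has angle $\theta$. Glue $P$ to the boundary of $N/H$. We obtain a closed surface $\Sigma$ and a map $\eta:\Sigma\to\mathcal O$.

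Away from the apex, $\eta$ is locally of the form $X/B\to X/G_y$ for a point $y\in X$ and a subgroup $B\le G_y$. This is the local form of an orbifold covering. At the apex, $\eta$ has the form $z\mapsto z^m$. As $\Sigma$ is compact, $\eta$ is a branched covering of finite degree.

Let $x\in\mathcal O$ be the image of $o$. It has order $p$. For a small disc $D$ about $x$, the preimage $\eta^{-1}(D)$ is a disjoint union of discs, one about each point over $x$. Remove the interior of the disc about the apex, and call the remaining orbifold $\mathcal O'$. Its boundary circle covers $\partial D$ with degree $m\le p$. Thus $\eta:\mathcal O'\to\mathcal O$ is a special almost orbifold covering.

Finally, $\mathcal O'$ is $N/H$ with a collar attached, so $\pi_1^o(\mathcal O')=H$ and $\eta_*=\varphi$. Let $\mathbf g'$ be the image under $\pi$ of the standard basis of $F_n$. It generates $H$, and $\eta_*(\mathbf g')=\mathbf g$ because $\varphi\circ\pi=\rho$. ∎

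**Remark.** If $\mathcal O$ is a surface, then Case 2 of Lemma 4 and the nontrivial rotations in Lemma 7 do not occur, and $m=p=1$. So $\Sigma\to\mathcal O$ is a $\pi_1$-surjective covering, hence a homeomorphism, and $\mathcal O'$ is $\mathcal O$ minus a disc. Nielsen's theorem for the free group $\pi_1(\mathcal O')$ then gives Louder's theorem.
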